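# Near-optimal clique minors in graphs of large $\theta_r$-girth and $H$-girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatzidimitriou, Raymond, Sau and Thilikos proved that minimum degree $d\ge 3r$ and $\theta_r$-girth $z$ force a clique minor of order roughly $(d/r)^{z/(4r)}$. We determine exactly the pairs $(r,d)$ for which large $\theta_r$-girth forces large clique minors. The threshold is essentially $d\ge 2\sqrt r-1$, and throughout this range the forced order is $d^{\Theta(z/r)}$. For $d>r$ we obtain roughly $(d-r+1)^{z/(2r)}$, and we show that $2r$ cannot be replaced by a number below $2r-2$. Finally, we extend the theorem from $\theta_r$ to every graph $H$, with an exponent that is asymptotically optimal as the average degree of $H$ grows.

## 1. Introduction

Let $H$ be a loopless multigraph. An *$H$-model* in a graph $G$ is a subgraph that has $H$ as a minor. The *$H$-girth* $g_H(G)$ is the least number of edges in an $H$-model, or $\infty$ if there is none. Let $\theta_r$ consist of two vertices joined by $r$ parallel edges, and write $g_r=g_{\theta_r}$. Thus $g_2$ is the usual girth.

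Degrees in $G$ count distinct neighbours, so we may and do assume that $G$ is simple. Let $h(G)$ be the order of a largest clique minor of $G$, and define
$$h_H(d,z)=\min\{h(G):\ \delta(G)\ge d,\ g_H(G)\ge z\},\qquad h_r=h_{\theta_r}.$$

### Previous results

Kühn and Osthus [10], improving results of Thomassen, Mader, and Diestel and Rempel, proved that minimum degree $d\ge3$ and girth at least $4m+3$ force a minor of minimum degree $\Omega((d-1)^{m+1})$.

Chatzidimitriou, Raymond, Sau and Thilikos [1, Theorem 1.1] proved that, for $d\ge3r$ and $z\ge2r$,
$$h_r(d,z)\ge \frac{(d/r)^{cz/r}}{\sqrt{(z/r)\log d}}.$$
Their explicit bound is a minor of minimum degree at least
$$\frac{d-2r+3}{r-1}\Big\lfloor\frac d{r-1}-1\Big\rfloor^{(z-r)/(4r)}. \tag{1}$$
They asked whether the bound can be improved, and to which graphs $H$ it extends. I know of no improvement of (1) for general $r$ that holds uniformly in $z$.

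Two other lines of work give related bounds.

* Turán-type bounds can be converted into dense minors [9, 14, 16]. Together with the theorems of Faudree and Simonovits [4] and Janzer [7], this gives $h_H(d,z)\ge d^{z/(2e(H))-O(1)}$ when $d$ is sufficiently large *in terms of $z$ and $H$*. It gives nothing when $d$ is fixed and $z$ grows.
* Large constant average degree forces an $H$-model of size $O_H(\log n)$ in an $n$-vertex graph; see Fiorini, Joret, Theis and Wood [5] and Montgomery [13]. Combined with [16], this gives $h_H(d,z)\ge 2^{c_Hz}$ for $d\ge d_0(H)$. It captures neither the dependence on $d$ nor the constant in the exponent.

### New results

For positive integers $r\ge2$ and $d$, call $(r,d)$ *feasible* if
$$d\ge3,\qquad r\le\lfloor (d+1)^2/4\rfloor,\qquad (r,d)\ne(4,3).$$

**Theorem 1 (exact degree threshold).**

(a) If $(r,d)$ is feasible, then every graph with $\delta(G)\ge d$ and $g_r(G)\ge z$ has a minor of minimum degree at least $d^{z/(800r)}$. Hence $h_r(d,z)\ge d^{cz/r}$ for an absolute constant $c>0$.

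(b) If $(r,d)$ is not feasible, then $h_r(d,z)\le\max\{4,d+1\}$ for every $z$.

**Theorem 2 (doubling the exponent).** Let $d>r\ge2$ and $m\ge0$ be integers. Every graph with $\delta(G)\ge d$ and $g_r(G)>r(2m+1)$ has a minor of average degree at least
$$\frac{(d-r+1)^{m+1}}{4r\ln(4r+4)}.$$

Compared with (1), the exponent doubles and the base increases from about $d/(r-1)$ to $d-r+1$. For $r=2$, Theorem 2 is the Kühn–Osthus bound up to a constant factor.

For general $H$, let $\Delta^*(H)$ be the largest degree of a vertex incident with no parallel edges, or $0$ if there is no such vertex. Put
$$\tau(H)=2e(H)-\Delta^*(H).$$
Thus $\tau(\theta_r)=2r$ for $r\ge 2$, and $\tau(K_s)=(s-1)^2$.

**Theorem 3 (all graphs $H$).** Let $H$ be a loopless multigraph with at least one edge, and let $t=v(H)+e(H)$. There is a constant $C_H=O(t^8)$ such that the following holds for every integer $m\ge1$. If $G$ has average degree at least $d>0$ and $g_H(G)>\tau(H)m$, then

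(a) $v(G)\ge(d/C_H)^{2m}$;

(b) $h(G)\ge(d/C_H)^m$;

(c) $G$ has a minor of average degree at least $(d/C_H)^{m+1/2}$.

The essential point is that $C_H$ does not depend on $m$. Part (a), a Moore bound for $H$-girth, is proved from scratch. Parts (b) and (c) follow from it and the recent results quoted in Section 5.4.

A standard random construction shows that these exponents are nearly optimal. Let $\mu(H)$ be the cyclomatic number of $H$, that is, $e(H)-v(H)$ plus the number of components.

**Proposition 4.** If $\mu=\mu(H)\ge1$, $d\ge3$ is an integer and $z\ge\mu$, then
$$h_H(d,z)\le9\sqrt{\mu d}\,(44d)^{z/(2\mu)}.$$

**Corollary 5.**

(a) For all feasible $(r,d)$ and all $z\ge r$, we have $h_r(d,z)=d^{\Theta(z/r)}$ with absolute implied constants.

(b) If $d\ge2r$, and $d$ and $z/r$ tend to infinity in any manner, then
$$(1-o(1))\frac z{2r}\le\log_d h_r(d,z)\le(1+o(1))\frac z{2r-2}.$$

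(c) If $H$ is fixed and has a cycle, and $d$ and $z$ tend to infinity in any manner, then
$$(1-o(1))\frac z{\tau(H)}\le\log_d h_H(d,z)\le(1+o(1))\frac z{2\mu(H)}.$$

For $H=K_s$, the denominators in (c) are $(s-1)^2$ and $(s-1)(s-2)$. In general their ratio tends to $1$ as the average degree of $H$ grows.

## 2. Preliminaries

Kostochka [8] and Thomason [15] proved that average degree $D\ge2$ forces a clique minor of order $\Omega(D/\sqrt{\log D})$. In particular it forces one of order at least $D^{c_0}$, for an absolute constant $c_0>0$.

A vertex set is *connected* if it induces a connected graph. A *bond* of a connected graph is the set of edges between two nonempty connected sets that partition its vertices. A connected graph has a $\theta_r$ minor if and only if it has a bond with at least $r$ edges. We write $B(v,k)$ for the set of vertices at distance at most $k$ from $v$.

**Cells.** Fix a radius $\rho$ and a linearly ordered set of vertices, called *centres*. Assign each vertex within distance $\rho$ of some centre to its nearest centre, breaking ties by the order. The resulting classes are the *cells*.

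Every vertex on a shortest path from a vertex to its centre is assigned to that same centre. Hence each cell induces a graph with a breadth-first spanning tree of depth at most $\rho$. Any $r$ edges between two cells, together with the tree paths from their ends to the centres, form a $\theta_r$-model. Therefore:

> **(C)** If $g_r(G)>r(2\rho+1)$, then any two cells are joined by at most $r-1$ edges.

## 3. The exact degree threshold

As in [1], we use distance layers and contract cells around a scattered set. The gain comes from the following three lemmas. The first shows that large $\theta_r$-girth excludes $\theta_r$ minors of every size from a ball.

**Lemma 6.** Let $r\ge2$, and let $F$ have a rooted spanning tree $T$ of depth at most $k$. If $F$ has a $\theta_r$ minor, then $g_r(F)\le(2r-3)(2k+1)$.

*Proof.* Choose $F'$ with $T\subseteq F'\subseteq F$ edge-minimal subject to having a $\theta_r$ minor. Take a bond of $F'$ with sides $A,B$ and $q\ge r$ edges. The forests $T[A]$ and $T[B]$ extend to spanning trees of $F'[A]$ and $F'[B]$. By minimality, $F'[A]$ and $F'[B]$ are therefore trees. So $F'$ has exactly $q-1\ge1$ edges outside $T$. Let $f$ be one of them.

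If $f$ lies in the bond, minimality gives $q=r\le 2r-2$. Otherwise, say deleting $f$ splits $F'[A]$ into two trees. Since $F'-f$ is connected, the edges from either tree to $B$ form a bond of $F'-f$. Each of these two bonds has at most $r-1$ edges, so again $q\le2r-2$.

Thus $F'$ has at most $2r-3$ fundamental cycles with respect to $T$, each of length at most $2k+1$. Their union contains every cycle of $F'$. Every edge of an edge-minimal $\theta_r$-model lies on a cycle, so this union contains a $\theta_r$-model. ∎

**Lemma 7.** Let $F$ be connected, let $X$ be a nonempty connected set, and let $D$ be the vertex set of a component of $F-X$. Suppose every vertex of $D$ has degree at least $d$ in $F$. If $1\le s\le\min\{d,|D|\}$, then $F$ has a bond with at least $s(d+1-s)$ edges.

*Proof.* The set $V(F)\setminus D$ is connected. Contract it to a vertex $w$, obtaining a simple graph $F^*$ in which $w$ is not a cutvertex.

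If $F^*$ has no cutvertex, put $J=F^*$ and $y=w$. Otherwise let $J$ be an end-block not containing $w$, and let $y$ be its cutvertex. In this second case the vertices of $J-y$ have degree at least $d$ in $J$. So in both cases $J-y$ has at least $s$ vertices, all in $D$.

Since $J$ has no cutvertex, its vertices can be ordered, ending with $y$, so that every initial and every final segment is connected. (This is an $st$-numbering [11].) Let $S$ consist of the first $s$ vertices. Then $S$ and $V(F)\setminus S$ are connected in $F$, and each vertex of $S$ has at least $d+1-s$ neighbours outside $S$. ∎

Now fix a feasible pair $(r,d)$. Put $s=1$ if $d=3$ and $s=\lfloor(d+1)/2\rfloor$ otherwise, so that $s(d+1-s)\ge r$. Put
$$b=\lceil(d+2-s)/3\rceil\ \ge\ \max\{2,d/6\}\ \ge\ d^{1/4}.$$

Let $\delta(G)\ge d$, let $k\ge2$, and let $F=G[B(v,k)]$. The *level* of a vertex is its distance from $v$. Vertices of level less than $k$ have degree at least $d$ in $F$. For $1\le j<k$, consider the subgraph of $F$ induced by the levels at least $j$. A *$j$-branch* is the vertex set of a component of this subgraph that contains a vertex of level $j+1$. Every $j$-branch also contains a vertex of level $j$.

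**Lemma 8.** Suppose $F$ has no $\theta_r$ minor. Then a $1$-branch exists, and for $1\le j\le k-6$ every $j$-branch contains at least $b$ distinct $(j+5)$-branches.

*Proof.* If there is no $1$-branch, then level $2$ is empty and $\delta(F)\ge d$. Every component of $F-v$ then has at least $d\ge s$ vertices, and Lemma 7 gives a $\theta_r$ minor, a contradiction.

Let $C$ be a $j$-branch, and let $C_1,\dots,C_p$ be the $(j+5)$-branches in it. Suppose $p<b$. Then $3p\le d+1-s$. Choose a shortest path $P_i$ from $v$ to each $C_i$, and put
$$X=(V(F)\setminus C)\cup\bigcup_{i=1}^p\big(C_i\cup V(P_i)\big).$$
A shortest path from $v$ to a vertex outside $C$ avoids $C$, so $X$ is connected. Every vertex outside $X$ has level at most $j+5<k$, and hence degree at least $d$ in $F$. Also, any vertex has at most three neighbours on each $P_i$.

There is a vertex $w\in C\setminus X$ of level between $j+1$ and $j+3$. If $p=0$, take any vertex of $C$ of level $j+1$. If $p\ge1$, the vertex of $P_1$ of level $j+2$ has at most $3p-1<d$ neighbours on the paths $P_i$, and we take a neighbour off these paths.

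All neighbours of $w$ lie in $C$ and have level at most $j+4$. So at most $3p$ of them lie in $X$, and the component of $F-X$ containing $w$ has at least $d+1-3p\ge s$ vertices. Lemma 7 gives a $\theta_r$ minor, a contradiction. ∎

**Proof of Theorem 1(a).** If $z\le800r$, then $G$ itself is the required minor. Otherwise put
$$i=\lfloor z/(40r)\rfloor-1,\qquad \rho=5i+1,\qquad k=2\rho+5.$$
Then $(2r-3)(2k+1)<r(40i+30)<z$. By Lemma 6, no ball of radius $k$ has a $\theta_r$ minor.

Fix a vertex $v$. By Lemma 8, its ball has at least $b^i$ pairwise disjoint $\rho$-branches. Applying Lemma 8 repeatedly, each of them contains a $j$-branch with $j\ge k-5$, and hence a vertex of level at least $k-4=2\rho+1$.

Take as centres a maximal set of vertices with pairwise distances greater than $2\rho$, and form cells of radius $2\rho$. These partition $V(G)$. The cell of a centre $v$ contains $B(v,\rho)$ and is contained in $B(v,2\rho)$. So each $\rho$-branch at $v$ spans an edge leaving that cell.

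Since $r(4\rho+1)<z$, property (C) applies. Contracting the cells gives a minor of minimum degree at least
$$\frac{b^i}{r-1}\ge d^{\,i/4-2}\ge d^{\,z/(160r)-5/2}\ge d^{\,z/(800r)},$$
where we used $r\le d^2$. The bound on $h_r$ follows from the Kostochka–Thomason theorem. ∎

**Proof of Theorem 1(b).** If $d\le2$, take a long cycle. If $r>\lfloor(d+1)^2/4\rfloor$, take $K_{d+1}$, which has no cut with $r$ or more edges and so has infinite $\theta_r$-girth.

For $(r,d)=(4,3)$, take $\ell\ge\max\{z,3\}$ copies of $K_4$ minus an edge. Join them in a ring by $\ell$ edges between their vertices of degree two. The resulting graph is cubic and planar, so it has no $K_5$ minor. A subgraph with fewer than $\ell$ edges misses a joining edge. Each of its blocks then has cyclomatic number at most $2$, so it has no $\theta_4$ minor. ∎

## 4. Proof of Theorem 2

We use random centres, following Kühn and Osthus [10], together with the following observation.

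> **(B)** Let $F\subseteq G$ have a breadth-first spanning tree $T$ of depth at most $m$. Then every vertex is incident with at most $r-2$ edges of $E(F)\setminus E(T)$.

The root is incident with no such edge. Suppose another vertex $u$ is incident with $r-1$ of them. Including its parent, $u$ then has $r$ neighbours that are not its children. As $T$ is breadth-first, none of them is a descendant of $u$, so their tree paths to the root avoid $u$. These paths and the $r$ edges at $u$ form a $\theta_r$-model with at most $r(m+1)$ edges. This contradiction proves (B).

Put $q=d-r+1\ge 2$, $n=v(G)$ and $L=\ln(4r+4)$. Apply (B) to $G[B(v,m)]$. Every vertex of depth less than $m$ has at least $q$ children, so $|B(v,m)|\ge q^m$ for every $v$.

Make each vertex a centre independently with probability $\min\{1,Lq^{-m}\}$, and form cells of radius $m$. Let $Z$ be the number of cells and $Y$ the number of edges joining distinct cells. Then $\mathbb EZ\le Lnq^{-m}$, and a given vertex lies in no cell with probability at most $1/(4r+4)$.

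By (B), a cell with $x$ vertices spans at most $x-1+(r-2)x/2\le rx/2$ edges. Hence
$$2\,\mathbb EY\ge\Big(1-\frac1{2r+2}\Big)dn-rn\ge\frac{(d-r)n}2\ge\frac{qn}4,$$
where we used $d/(r+1)\le d-r$.

So $2Y-q^{m+1}Z/(4L)$ has nonnegative expectation. It vanishes when $Z=0$. Therefore some outcome has $Z>0$ and $2Y/Z\ge q^{m+1}/(4L)$. Contract the cells in this outcome and delete all other vertices. By (C), the resulting simple graph has average degree at least $q^{m+1}/(4L(r-1))$. ∎

## 5. Proof of Theorem 3

Write $\tau=\tau(H)$, and put
$$\kappa=160t^2,\qquad \eta=\frac8\kappa=\frac1{20t^2}.$$

**Proposition 9.** If $G$ has $n$ vertices, minimum degree at least $\delta>0$, and $g_H(G)>\tau m$, then $n\ge(\delta/\kappa^4)^{2m}$.

We prove this in Sections 5.1–5.3, where we may assume $\delta\ge\kappa^4$.

The recursive definition of admissible and good paths is due to Conlon, Janzer and Lee [2]. The idea of comparing several walks from a common vertex appears in Janzer [7]. We use weighted walks, so no regularisation is needed. The choice of thresholds and a doubling argument make all constants independent of $m$.

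### 5.1 Good walks

The *weight* of a walk $x_0x_1\dots x_j$ is $\prod_{0<a<j}1/\deg(x_a)$. For $j\ge1$ put
$$T_j=j^{-3}(\kappa/\delta)^{j-1}.$$
Walks of length $0$ or $1$ are *good*. A walk of length $j\ge2$ from $x$ to $y$ is *admissible* if all its proper consecutive subwalks are good. It is *good* if, in addition, the admissible walks of length $j$ from $x$ to $y$ have total weight at most $T_j$.

Goodness is preserved by reversal and by taking subwalks. For all $j\ge1$ and all $x,y$, the good walks of length $j$ from $x$ to $y$ have total weight at most $T_j$.

Let $p_j(x,y)$ be the probability that the simple random walk of length $j$ from $x$ is good and ends at $y$. For $j\ge1$,
$$p_j(x,y)\le T_j/\delta=\kappa^{-1}j^{-3}(\kappa/\delta)^j. \tag{2}$$
Let $\pi(x)=\deg(x)/(2e(G))$ be the stationary distribution, and define
$$\varphi_j(x)=\sum_yp_j(x,y),\qquad A_j=\sum_x\pi(x)\varphi_j(x),\qquad N_j=\sum_x\pi(x)\varphi_j(x)^2.$$
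Then $1=N_0=N_1\ge N_2\ge\cdots$. By Cauchy–Schwarz and (2), for $j\ge 1$,
$$N_j\ge A_j^2,\qquad A_j\le \frac n\kappa\Big(\frac\kappa\delta\Big)^j. \tag{3}$$

Consider a finite sequence of random vertices. Suppose its positions can be given positive integer *ranks*, each rank used at most twice, so that an entry of rank $a$ equals any given vertex with probability at most $\eta a^{-3}$. We then call the set of its entries *spread*. The empty set is spread. If $R,R'$ are independent spread sets and $v$ is a fixed vertex, then
$$\Pr(v\in R)\le2\eta\zeta(3)\le3\eta, \tag{4}$$
$$\Pr(R\cap R'\ne\emptyset)\le4\eta\sum_{a,a'\ge1}\max\{a,a'\}^{-3}=4\eta\,(2\zeta(2)-\zeta(3))\le9\eta. \tag{5}$$

To *resample* an admissible walk means to choose a random admissible walk with the same ends and length, with probability proportional to weight.

**Lemma 10.** If an admissible walk that is not good is resampled, then the set of vertices at interior positions of the new walk is spread.

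*Proof.* Let the length be $j$. The candidate walks have total weight greater than $T_j$. A candidate that visits $v$ at position $a$, where $0<a<j$, splits there into two good walks. So the probability of this visit is at most
$$\frac{T_aT_{j-a}}{\delta\, T_j}=\frac1\kappa\Big(\frac j{a(j-a)}\Big)^3\le\frac\eta{\min\{a,j-a\}^3}.$$
Give position $a$ the rank $\min\{a,j-a\}$. ∎

### 5.2 Joining two good walks

Fix $1\le i\le m$. If $\varphi_i(u)>0$, a *leg at $u$* is a random walk of length $i$ from $u$, conditioned to be good. Call $u$ *diffuse* if $\varphi_i(u)>0$ and, for all $1\le a\le i$ and all $v$, a leg at $u$ visits $v$ at position $a$ with probability at most $\eta a^{-3}$.

For two legs $P,P'$ at $u$, write $P^{-1}P'$ for the reverse of $P$ followed by $P'$.

**Lemma 11.** If $P,P'$ are independent legs at a diffuse vertex $u$, then $P^{-1}P'$ is good with probability at least $1/(2t)$.

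*Proof.* Suppose not. We construct an $H$-model with at most $\tau i$ edges.

If $\Delta^*(H)>0$, choose a vertex $o$ of $H$ of degree $\Delta^*(H)$ that is incident with no parallel edges, and put $H'=H-o$. Otherwise put $H'=H$. Fix a linear order on $V(H')$.

*Sampling.* Choose independent legs $P_\alpha$ at $u$, one for each $\alpha\in V(H')$. Let $L_\alpha$ be the set of vertices at positions $1,\dots,i$ of $P_\alpha$. This set is spread.

Consider an edge $f=\alpha\beta$ of $H'$, with $\alpha<\beta$. If $P_\alpha^{-1}P_\beta$ is good, put $I_f=\emptyset$. Otherwise take the first of its shortest subwalks that are not good. This subwalk is admissible. Since both legs are good, it starts at a positive position of $P_\alpha$ and ends at a positive position of $P_\beta$. Call its ends $x_f\in L_\alpha$ and $y_f\in L_\beta$. Resample it to obtain a walk $Q_f$, and let $I_f$ be the set of vertices at interior positions of $Q_f$. Given the legs, all resamplings are independent. Note that parallel edges have the same $x_f$ and $y_f$.

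*Avoiding collisions.* We want the following conditions to hold.

1. No $L_\alpha$ contains $u$, and no $I_f$ contains $u$, $x_f$ or $y_f$.
2. The sets $L_\alpha$ are pairwise disjoint.
3. The sets $I_f$ are pairwise disjoint.
4. $I_f\cap L_\gamma=\emptyset$ whenever $\gamma$ is not an end of $f$.

Given all the legs, the sets $I_f$ are independent, and they are spread by Lemma 10. For $f=\alpha\beta$ and $\gamma\notin\{\alpha,\beta\}$, the sets $I_f$ and $L_\gamma$ are independent and spread given $P_\alpha$ and $P_\beta$. There are at most $t$ sets in total. By (4) and (5), the probability that some condition fails is at most
$$9\eta t+9\eta\binom t2\le9\eta t^2<\frac12.$$
By our supposition, the probability that $P_\alpha^{-1}P_\beta$ is good for some edge $\alpha\beta$ of $H'$ is also less than $1/2$. Fix an outcome in which conditions 1–4 hold and every $Q_f$ is defined.

*The model.* For an edge $f=\alpha\beta$ of $H'$, let $W_f$ be obtained from $P_\alpha^{-1}P_\beta$ by substituting $Q_f$ for the chosen subwalk. It has length $2i$, and it consists of $Q_f$ and final segments of the two legs. For an edge $f=o\alpha$, put $W_f=P_\alpha$. Let $F$ be the union of all the $W_f$ and the last vertices of all the legs. Then
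$$e(F)\le2i\,(e(H)-\Delta^*(H))+i\,\Delta^*(H)=\tau i.$$

Let $S_\alpha\subseteq L_\alpha$ be the vertex set of the longest final segment of $P_\alpha$ used in this construction, with $u$ omitted. If $o$ exists, let $S_o=\{u\}$. These sets are nonempty, pairwise disjoint and connected in $F$. They will be the branch sets.

An edge $o\alpha$ is represented by the first edge of $P_\alpha$. For an edge $f=\alpha\beta$ of $H'$, the walk $Q_f$ contains an $S_\alpha$–$S_\beta$ path whose interior lies in $I_f\setminus(S_\alpha\cup S_\beta)$. By conditions 1, 3 and 4, these interiors avoid each other and all branch sets.

Parallel edges $f,f'$ receive edge-disjoint paths. Indeed, $Q_f$ has length at least two, so each of its edges has an end in $I_f$, and $Q_{f'}$ avoids $I_f$ by conditions 1 and 3.

So $F$ is an $H$-model with at most $\tau m$ edges, a contradiction. ∎

### 5.3 Doubling

Put $\lambda=\delta/\kappa^2$, so that $\lambda\ge\kappa$.

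**Lemma 12.** Let $1\le i\le m$, and suppose $N_{i-a}\le\lambda^aN_i$ for all $1\le a\le i$. Then $A_{2i}\ge N_i/(4t)$.

*Proof.* Suppose $\varphi_i(u)>0$ and $u$ is not diffuse. By the Markov property, there are $a$ and $v$ with
$$p_a(u,v)\,\varphi_{i-a}(v)>\eta a^{-3}\varphi_i(u).$$
So every vertex $u$ that is not diffuse satisfies
$$\varphi_i(u)^2\le\eta^{-2}\sum_{a=1}^ia^6\sum_vp_a(u,v)^2\varphi_{i-a}(v)^2.$$
Bound one factor $p_a(u,v)$ by (2). For the other, stationarity gives $\sum_u\pi(u)p_a(u,v)\le\pi(v)$. Using also $a^3\le8^{a-1}$, we obtain
$$\sum_{u\text{ not diffuse}}\pi(u)\varphi_i(u)^2\le\frac\kappa{64}\sum_{a=1}^ia^3\Big(\frac\kappa\delta\Big)^aN_{i-a}\le\frac{\kappa N_i}{64}\sum_{a\ge1}\frac{a^3}{\kappa^a}\le\frac{\kappa N_i}{64(\kappa-8)}\le\frac{N_i}2.$$

Now $A_{2i}$ is the probability that a stationary walk of length $2i$ is good. Its midpoint has law $\pi$. By reversibility, given the midpoint, its two halves are independent random walks from that vertex. Lemma 11 gives
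$$A_{2i}\ge\frac1{2t}\sum_{u\text{ diffuse}}\pi(u)\varphi_i(u)^2\ge\frac{N_i}{4t}.\qquad∎$$

**Proof of Proposition 9.** Choose $i\in\{0,\dots,m\}$ maximising $\kappa^iN_i$. Since $N_0=N_1=1$, we have $i\ge1$ and $\kappa^iN_i\ge\kappa$. By maximality, $N_{i-a}\le\kappa^aN_i\le\lambda^aN_i$. So Lemma 12 and (3) give
$$\kappa^{2i}N_{2i}\ge\frac{(\kappa^iN_i)^2}{16t^2}\ge10\,\kappa^iN_i.$$
Maximality now forces $2i>m$. Hence
$$N_m\ge N_{2i}\ge\kappa^{-2i}\ge\kappa^{-2m}. \tag{6}$$

Next choose $j\in\{0,\dots,m\}$ maximising $\lambda^jN_j$. Again $j\ge1$, and Lemma 12 applies to $j$. By (3), (6) and $N_j\le1$,
$$n\ge\kappa\Big(\frac\delta\kappa\Big)^{2j}\frac{N_j}{4t}\ge(\lambda^jN_j)^2\ge(\lambda^mN_m)^2\ge\Big(\frac\delta{\kappa^4}\Big)^{2m}.\qquad∎$$

### 5.4 From the Moore bound to minors

Let $G$ be as in Theorem 3. A graph of average degree at least $d/2$ has a subgraph of minimum degree at least $d/4$, and passing to a subgraph cannot decrease $H$-girth. So Proposition 9 gives the following, which contains part (a).

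> **(M)** Every subgraph of $G$ of average degree at least $d/2$ has at least $(d/(4\kappa^4))^{2m}$ vertices.

Wang and Yang [16, Theorem 1.1] proved that a graph of average degree $D>0$ has a minor of average degree at least $c\sqrt{DN}$. Here $c>0$ is absolute, and $N$ is the least order of a subgraph of average degree at least $D/2$. Together with (M), this proves part (c).

We deduce (b) without using [16]. Lin [12] proved the Alon–Seymour–Thomas separator conjecture in the following form; an independent proof with different constants is in [3].

> For $h\ge3$, every $K_h$-minor-free graph on $x$ vertices has a set of at most $14h\sqrt x$ vertices whose deletion leaves components of order at most $2x/3$.

As usual, these components can be grouped into two sets of at most $2x/3$ vertices each.

Put $a=14(h(G)+1)$ and $M=588a^2$. Suppose every subgraph of $G$ with at most $M$ vertices has average degree less than $d/2$. In particular $v(G)>M$. We show by induction that every subgraph $F$ with $x\ge M/3$ vertices satisfies
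$$e(F)\le\frac d2\big(x-7a\sqrt x\big). \tag{7}$$

If $x\le M$, then $e(F)\le dx/4$ and $\sqrt x\ge14a$, so (7) holds. If $x>M$, the separator theorem writes $F$ as the union of two subgraphs whose orders satisfy
$$x/3\le x_1,x_2\le 2x/3+a\sqrt x<x,\qquad x_1+x_2\le x+a\sqrt x.$$
Since $7(\sqrt{x_1}+\sqrt{x_2})\ge14\sqrt{x/3}\ge8\sqrt x$, adding the two inductive bounds gives (7).

For $F=G$, (7) contradicts the assumption on average degree. So (M) implies $M\ge(d/(4\kappa^4))^{2m}$. As $M\le(700\,h(G))^2$, we conclude that $h(G)\ge(d/(2800\kappa^4))^m$.

All three parts of Theorem 3 therefore hold with $C_H$ a sufficiently large absolute multiple of $\kappa^4=O(t^8)$. ∎

## 6. Upper bounds

**Proof of Proposition 4.** We use Erdős's deletion method [6]. Put $L=z/\mu\ge1$ and $n=\lceil16\mu(44d)^L\rceil$, and consider the random graph $G(n,4d/n)$. Call a connected subgraph *short* if it has cyclomatic number $b\in\{1,\dots,\mu\}$ and at most $bL$ edges.

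A connected graph with $\ell$ edges and cyclomatic number $b\ge 1$ is a tree on $\ell-b+1$ vertices with $b$ added edges. There are at most $4^\ell\ell^{2b}/b!$ isomorphism types of such graphs. This is at most $(4\mathrm e)^\ell(2b)^b$, because $\ell^{2b}\le(2b)!\,\mathrm e^\ell$. Each type has at most $n^{1-b}(4d)^\ell$ copies in expectation. So the expected number of short subgraphs is at most
$$\sum_{b=1}^\mu\sum_{\ell\le bL}n\Big(\frac{2b}n\Big)^b(44d)^\ell\le2n\sum_{b\ge1}8^{-b}<n.$$

The expected number of edges is $2d(n-1)\ge dn+n$. Hence in some outcome we can delete an edge from every short subgraph, and then delete further edges, so that exactly $dn$ edges remain. The remaining graph has a subgraph $G$ with $\delta(G)\ge d$. Since $\binom{h(G)}2\le dn$,
$$h(G)\le2\sqrt{dn}\le9\sqrt{\mu d}\,(44d)^{z/(2\mu)}.$$

Cyclomatic number does not increase under taking minors. So every $H$-model in $G$ contains a subgraph of cyclomatic number exactly $\mu$. A component of this subgraph with cyclomatic number $b\ge1$ has more than $bL$ edges. Summing over components gives $g_H(G)>\mu L=z$. ∎

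**Proof of Corollary 5.** All upper bounds follow from Proposition 4. For (a) and (b), note that $\mu(\theta_r)=r-1\ge r/2$ and $r\le d^2$.

The lower bound in (a) is Theorem 1(a). For (b), apply Theorem 2 with the largest $m$ such that $r(2m+1)<z$. Then $m+1\ge z/(2r)-1/2$ and $d-r+1\ge d/2$, and the denominator in Theorem 2 is $d^{O(1)}$. The Kostochka–Thomason theorem completes the bound. For (c), apply Theorem 3(b) with $m=\lceil z/\tau(H)\rceil-1$. ∎

**Remaining gaps.** We do not close the gap between $2r$ and $2r-2$; for $r=2$ it is tied to the classical problem of the least order of a graph of given degree and girth. For feasible pairs with $d\le r$, we determine the exponent only up to an absolute constant factor.
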